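\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lemma}[trm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}}

\title{Uniqueness and multiplicity for the non-local mean-field equation\\ on an interval and on a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the solutions of
$$(-\Delta)^{\frac n2}u=\rho\frac{e^u}{\int_Be^udx}$$
in the unit ball $B\subset\R^n$ with Dirichlet conditions. For $n=1$ we prove that the solution, known to exist precisely when $\rho<2\pi$, is unique and non-degenerate. For $n\ge3$ we show that solutions exist up to a threshold $\rho_n^*$ strictly larger than the critical mass $\Lambda_n=n!\,|S^n|$. There is exactly one if $\rho\le\Lambda_n$ or $\rho=\rho_n^*$. In between there are at least two, and exactly two if $n=3,4$.
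\end{abstract}

\section{Introduction}

Let $B$ be the unit ball of $\R^n$, $n\ge1$, and let $\rho>0$. We study the problem
\begin{equation}\label{eq0}
(-\Delta)^{\frac n2}u=\rho\frac{e^u}{\int_Be^udx}\quad\text{in }B,\qquad u=0\quad\text{in }\R^n\setminus B.
\end{equation}
It is non-local for odd $n$. For even $n$ the exterior condition means that $u$ and its derivatives of order less than $n/2$ vanish on $\partial B$. Set $\Lambda_n:=n!\,|S^n|$, so that $\Lambda_1=2\pi$ and $\Lambda_2=8\pi$. The Green function is given by Boggio's formula (see \cite{AJS,DG})
\begin{equation}\label{green}
G(x,y)=\frac n{\Lambda_n}\int_0^{r(x,y)}\frac{v^{\frac n2-1}}{(1+v)^{\frac n2}}\,dv,\qquad r(x,y):=\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2}.
\end{equation}
By a solution of \eqref{eq0} we mean a function $u\in C(\bar B)$ with
\begin{equation}\label{rep}
u(x)=\rho\int_BG(x,y)\frac{e^{u(y)}}{\int_Be^udx}\,dy.
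\end{equation}
Extended by zero, these are the bounded weak solutions in $H^{n/2}(\R^n)$, see \cite{AJS}.

\medskip

In the disk there is one solution for $\rho<8\pi$ and none otherwise. Suzuki \cite{Suz} proved uniqueness for $\rho<8\pi$ on all simply connected planar domains, and Bartolucci--Lin \cite{BL} treated multiply connected ones.

The case $n=1$ was studied by DelaTorre--Hyder--Martinazzi--Sire \cite{DHMS}. They proved that a solution exists if and only if $\rho<2\pi$, and that solutions converge to $2\pi G(\cdot,0)$, locally uniformly away from $0$, as $\rho\uparrow2\pi$. They left uniqueness as an expected result, and proposed higher dimensions as a further goal. Later, Cozzi--Fern\'andez \cite{CF} constructed blowing-up solutions on unions of intervals. Uniqueness was obtained for fractional Liouville and Gelfand equations on the whole line by Ahrend--Lenzmann \cite{AL} and Lanz--Lenzmann \cite{LL}, and for power non-linearities on an interval by Fall--Weth \cite{FW}. These results do not cover \eqref{eq0}. Our first theorem answers the uniqueness question of \cite{DHMS}.

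\begin{trm}\label{trm1}
Let $n=1$. For every $\rho\in(0,2\pi)$ Problem \eqref{eq0} has exactly one solution $u_\rho$. The linearization of \eqref{rep} at $u_\rho$ has trivial kernel, and $\rho\mapsto u_\rho\in C(\bar B)$ is smooth.
\end{trm}

\begin{cor}\label{gelfand}
There is $\lambda^*>0$ such that the problem $(-\Delta)^{\frac12}u=\lambda e^u$ in $(-1,1)$, $u=0$ outside, has exactly two bounded solutions for $0<\lambda<\lambda^*$, one for $\lambda=\lambda^*$ and none for $\lambda>\lambda^*$.
\end{cor}

In higher even dimensions the quantization of blowing-up solutions is due to Robert--Wei \cite{RW} and Martinazzi--Petrache \cite{MP}. For $n=4$ and Navier conditions, Lin--Wei \cite{LW} obtained an expansion of $\rho$ along such solutions, which governs the side from which the limit is reached. We show that in the ball of any dimension $n\ge3$ the side is opposite to the one in dimensions $1$ and $2$.

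\begin{trm}\label{trm2}
Let $n\ge3$ and let $u_j$ solve \eqref{eq0} with $\rho=\rho_j$. If $\|u_j\|_{L^\infty}\to\infty$, then $\rho_j\to\Lambda_n$, $\rho_j>\Lambda_n$ for large $j$, and $u_j\to\Lambda_nG(\cdot,0)$ locally uniformly in $\bar B\setminus\{0\}$.
\end{trm}

So $\Lambda_n$ is no longer the threshold for existence. It is instead the value beyond which uniqueness fails.

\begin{trm}\label{trm3}
For every $n\ge3$ there is $\rho_n^*\in(\Lambda_n,\infty)$ such that Problem \eqref{eq0} has
\begin{itemize}
\item[(i)] exactly one solution if $0<\rho\le\Lambda_n$ or $\rho=\rho_n^*$;
\item[(ii)] at least two solutions if $\Lambda_n<\rho<\rho_n^*$, and exactly two if in addition $n\in\{3,4\}$ or $\rho$ is close to $\rho_n^*$;
\item[(iii)] no solution if $\rho>\rho_n^*$.
\end{itemize}
For each $\rho\le\rho_n^*$ there is a pointwise smallest solution. All the others blow up as $\rho\downarrow\Lambda_n$.
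\end{trm}

Thus in every dimension we know for which $\rho$ a solution exists and for which it is unique, and for $n\le4$ we know the number of solutions for every $\rho$. To our knowledge Theorem \ref{trm3} is new also for even $n$. We expect exactly two solutions in the whole range \emph{(ii)} for $n\ge5$ as well, but we have not been able to prove this.

\medskip

No extension to a half-space is used. Theorem \ref{trm1} adapts the argument by monotone transport and Jensen's inequality that Calvez--Carrillo \cite{CC} used for the Keller--Segel energy on the line, see also \cite{CCH}. The new point is a coordinate in which the effect of the boundary is convex. For $n\ge3$ we factorize the radial Green function and obtain an order-preserving fixed-point problem. This is related to the comparison of cumulative masses in aggregation equations \cite{KY}, and it allows us to use the methods of Amann \cite{Am} and Crandall--Rabinowitz \cite{CR}. The main work lies in three facts about the linearized operator, Lemmas \ref{stable}, \ref{cubic} and \ref{nondeg}.

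\section{Preliminaries}\label{prel}

\begin{lemma}\label{radial}
Every solution of \eqref{eq0} is radial.
\end{lemma}

The proof is given in the Appendix. Except in Section \ref{sec1} and in the Appendix, we now assume $n\ge3$ and set $a:=n/2$. We write radial functions in the variable $t=\log|x|\in J:=(-\infty,0)$, so that $t=0$ is the boundary and $t=-\infty$ is the center. Integrals without limits are over $J$, and $\langle f,g\rangle:=\int fg$. For $z>0$ let
$$M(z):=(1-e^{-2z})^{a-1},\qquad k(z):=M'(z)=(n-2)e^{-2z}(1-e^{-2z})^{a-2},$$
and set $M=k=0$ for $z\le0$. Since $n\ge3$, $k$ is a probability density. We also write
$$M_0(t):=M(-t),\qquad k_0(t):=k(-t),\qquad G_0(t):=\int_t^0M_0.$$

\begin{lemma}\label{kernel}
If $|x|=e^t$, the average of $G(x,\cdot)$ on the sphere $|y|=e^s$ is
$$\frac{2n}{\Lambda_n}\int M(\tau-t)M(\tau-s)\,d\tau.$$
In particular $\Lambda_nG(x,0)=2nG_0(t)$.
\end{lemma}

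\begin{proof}
As in Hadamard's variational formula, we vary the radius of the ball. For $\tau>\max\{t,s\}$ put $x'=e^{-\tau}x$ and $y'=e^{-\tau}y$. From \eqref{green},
$$\frac d{d\tau}G(x',y')=\frac{2n}{\Lambda_n}(1-|x'|^2)^{a-1}(1-|y'|^2)^{a-1}\frac{1-|x'|^2|y'|^2}{(1-2x'\cdot y'+|x'|^2|y'|^2)^a}.$$
The last fraction is the Poisson kernel of $B$ at the point $|y'|x'$, so its average over the direction of $y$ is $1$. For $x\ne y$ we have $G(x',y')\to0$ as $\tau\downarrow\max\{t,s\}$. Integrating in $\tau$ gives the formula.
\end{proof}

Define the mutually adjoint operators
$$Kf(\tau):=\int k(\tau-t)f(t)\,dt,\qquad K^*f(t):=\int k(\tau-t)f(\tau)\,d\tau,$$
and let $\K:=K^*K$, with kernel $\K(t,s)=\int k(\tau-t)k(\tau-s)\,d\tau>0$. If $N(t)=\int_{-\infty}^tf$, then
\begin{equation}\label{KM}
KN(\tau)=\int M(\tau-t)f(t)\,dt,\qquad (KN)'=Kf.
\end{equation}

Let $E$ be the space of functions $g$ with $e^{-nt}g\in C([-\infty,0])$, normed by $\sup e^{-nt}|g|$. We write $g\gg0$ if $g\ge ce^{nt}$ for some $c>0$. For $g\in E$ and $\beta>0$ set
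$$u_g(t):=\int M(\tau-t)g(\tau)\,d\tau,\qquad \mu:=\lambda e^{nt+u_g},\qquad m(t):=\int_{-\infty}^t\mu,\qquad T(g):=\frac1\beta Km,$$
where $\lambda=\mu(0)$ is fixed by $\int\mu=\beta$. The map $T$ does not depend on $\beta$. Since $-u_g'=K^*g$ is dominated by a fixed integrable function when $\|g\|\le1$, the map $g\mapsto u_g$ is compact from $E$ to $C([-\infty,0])$. Hence $T:E\to E$ is smooth and compact, and $T(g)\gg0$.

By Lemmas \ref{radial} and \ref{kernel}, the solutions of \eqref{eq0} are precisely the functions $u=u_g$ with
\begin{equation}\label{fix}
g=\beta T(g),\qquad \beta:=\frac{2n\rho}{\Lambda_n}.
\end{equation}
We then call $(\beta,g)$, or $g$, a solution. The critical mass corresponds to $\beta=2n$. A set of solutions with bounded $\beta$ is bounded in $E$ if and only if the functions $u_g$ are uniformly bounded.

To linearize, let $H$ be the operator with kernel
$$H(t,s):=\frac1\beta\,m(\min\{t,s\})\big(\beta-m(\max\{t,s\})\big).$$
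For $f\in L^1(J)\cap C(J)$, the function $N=Hf$ is the solution of $-(N'/\mu)'=f$ with $N(-\infty)=N(0)=0$. To any $\gamma\in E$ we associate
\begin{equation}\label{assoc}
p:=K^*\gamma,\qquad \psi:=u_\gamma-\frac1\beta\int\mu u_\gamma,\qquad \eta(t):=\int_{-\infty}^t\mu\psi.
\end{equation}
Then $\psi'=-p$ and $\eta=Hp$. The variation of $\mu$ in the direction $\gamma$ is $\mu\psi$, so
$$A:=\beta T'(g)=KHK^*,\qquad A\gamma=K\eta.$$
The operator $A$ is compact on $E$ and symmetric for $\langle\cdot,\cdot\rangle$.

If $0\le\gamma\not\equiv0$, then $\psi$ is non-increasing and $\psi(-\infty)>0>\psi(0)$. Hence $\eta>0$ in $J$, $e^{-nt}\eta$ has a positive limit at $-\infty$, and $A\gamma\gg0$. In particular
\begin{equation}\label{mono}
g_1\le g_2,\quad g_1\ne g_2\qquad\Longrightarrow\qquad T(g_1)\ll T(g_2).
\end{equation}
By the Krein--Rutman theorem \cite[Theorem 19.3]{Dei}, the spectral radius $\sigma$ of $A$ is a positive, algebraically simple eigenvalue with a \emph{principal eigenfunction} $\gamma\gg0$, and all other eigenvalues have smaller modulus. The number $\sigma$ depends continuously on $(\beta,g)$. We call a solution \emph{stable} if $\sigma<1$, \emph{semistable} if $\sigma\le1$, and \emph{unstable} if $\sigma>1$.

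For a solution set $w:=-u_g'=K^*g$ and $\ell:=g(0)=\int M_0\mu\in(0,\beta)$. Then $g$ is increasing, $w(-\infty)=w(0)=0$, and
\begin{equation}\label{basic}
\mu'=(n-w)\mu,\qquad g'=K\mu,\qquad w'=\K\mu-\ell k_0,\qquad 0\le w\le\ell M_0.
\end{equation}
We shall need a Pohozaev identity and its linear counterpart.

\begin{prop}\label{poho}
For every solution we have $\beta\le C(n)$, $\mu\le nm$ and
\begin{equation}\label{P}
\lambda=n\beta-\frac{\ell^2}2.
\end{equation}
Moreover, if $f\in L^1(J)\cap C(J)$ and $N=Hf$, then
\begin{equation}\label{LP}
\int\mu\,(f-\K N)=-N'(0)-\ell\,KN(0).
\end{equation}
\end{prop}

\begin{proof}
Fix $t_0\le0$ and let $\tilde g(\tau):=\int_{-\infty}^{t_0}M(\tau-t)\mu(t)\,dt\le g(\tau)$. By \eqref{basic} and \eqref{KM},
$$0<\mu(t_0)=nm(t_0)-\int_{-\infty}^{t_0}\mu K^*g=nm(t_0)-\int\tilde g'g\le nm(t_0)-\frac{\tilde g(0)^2}2.$$
Equality holds for $t_0=0$, which is \eqref{P}. Since $\tilde g(0)\ge M_0(t_0)m(t_0)$, we also get $m(-1)\le2n/M(1)^2$. As $u_g$ is decreasing, $m(-1)\ge e^{-n}\beta$, so $\beta$ is bounded. Finally, two integrations by parts give
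$$\int\mu f=-N'(0)+\int(n-w)N'=-N'(0)-\int g\,(KN)'=-N'(0)-\ell KN(0)+\int g'\,KN,$$
and the last integral equals $\int\mu\,\K N$.
\end{proof}

\section{Proof of Theorem \ref{trm1}}\label{sec1}

In this section $n=1$, and the notation is independent of Section \ref{prel}. We use from \cite{DHMS} the results quoted in the introduction, and that solutions lie in $C^{0,\frac12}(\R)\cap C^\infty((-1,1))$. Put $x=-\cos\theta$ and $y=-\cos\vp$. Integrals without limits are over $(0,\pi)$. Formula \eqref{green} becomes
$$-\pi G=\log|\theta-\vp|+W(\theta,\vp),\qquad W(\theta,\vp):=\log\frac{\sin\frac{\theta-\vp}2}{\theta-\vp}-\log\sin\frac{\theta+\vp}2.$$
For $|z|\le\pi$ the second derivative of $\log(\sin(z/2)/z)$ is $z^{-2}-\frac14\sin^{-2}(z/2)\ge-\frac14$, because $|\cot(z/2)|\le2/|z|$. So the Hessian of $W$ at a vector $(\xi_1,\xi_2)$ is at least $\frac14(\xi_1+\xi_2)^2-\frac14(\xi_1-\xi_2)^2=\xi_1\xi_2$. In other words,
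\begin{equation}\label{Wconv}
W(\theta,\vp)-\tfrac12\theta\vp\quad\text{is convex on }(0,\pi)^2.
\end{equation}

Let $\mathcal D$ be the set of densities $\nu=f\sin\theta$ with $f\in C([0,\pi])$ positive and $\int\nu=\rho$, and let
$$\F(\nu):=\int\nu\log\frac\nu{\sin\theta}-\frac12\iint G\,\nu(\theta)\nu(\vp).$$
A solution $u$ determines $\mu:=\lambda e^u\sin\theta\in\mathcal D$, where $\lambda=\rho/\int_Be^udx$. For $\nu\in\mathcal D$ define $S$ by $\int_0^{S(\theta)}\nu=\int_0^\theta\mu$. Both densities vanish to first order at the endpoints, so $S\in C^1([0,\pi])$ and $S'>0$ on $[0,\pi]$.

\begin{prop}\label{transport}
For every $\nu\in\mathcal D$ we have $\F(\nu)-\F(\mu)\ge\frac12\int\mu\,(S(\theta)-\theta)^2$.
\end{prop}

\begin{proof}
\textbf{Step 1} We rewrite the equation. Let $V(\theta):=-\log\sin\theta+\frac1\pi\int W(\theta,\vp)\mu(\vp)\,d\vp$. This function is convex by \eqref{Wconv}, and $|V'|\le C/\sin\theta$. Equation \eqref{rep} reads
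$$\log\mu+V+\frac1\pi\int\log|\theta-\vp|\,\mu(\vp)\,d\vp=\log\lambda.$$
Extended by zero, $\mu$ is H\"older continuous. So the last integral is $C^1$, and its derivative is a uniformly convergent principal value. We differentiate, multiply by $\mu$ and integrate over $(0,z)$. The contribution of $(0,z)^2$ cancels by antisymmetry, and we obtain
$$\mu(z)=R(z)+Q(z),\qquad R(z):=-\int_0^z\mu V',\qquad Q(z):=\frac1\pi\int_0^z\!\!\int_z^\pi\frac{\mu(\theta)\mu(\vp)}{\vp-\theta}\,d\vp\,d\theta.$$
Taking $z=\pi$ gives $R(\pi)=0=R(0)$. Since $V'$ is non-decreasing, it follows that $R\ge0$.

\step2 Let $X:=S-\theta$. Changing variables, $\F(\nu)-\F(\mu)=-\int\mu\log S'+I_1+I_2$, where
\begin{align*}
I_1&:=\frac1{2\pi}\iint\mu(\theta)\mu(\vp)\log\frac{S(\vp)-S(\theta)}{\vp-\theta},\\
I_2&:=\int\mu\log\frac{\sin\theta}{\sin S}+\frac1{2\pi}\iint\mu(\theta)\mu(\vp)\big[W(S(\theta),S(\vp))-W(\theta,\vp)\big].
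\end{align*}
By Jensen's inequality the logarithm in $I_1$ is at least the average of $\log S'$ between $\theta$ and $\vp$. Hence $I_1\ge\int Q\log S'$. By \eqref{Wconv} and $(-\log\sin)''\ge1$,
$$I_2\ge\int\mu V'X+\frac12\int\mu X^2+\frac1{4\pi}\Big(\int\mu X\Big)^2\ge\int R\,(S'-1)+\frac12\int\mu X^2.$$
Adding these bounds and using Step 1,
$$\F(\nu)-\F(\mu)\ge\int R\,(S'-1-\log S')+\frac12\int\mu X^2\ge\frac12\int\mu X^2.\qedhere$$
\end{proof}

\noindent\emph{Proof of Theorem \ref{trm1} (completed).}
By Proposition \ref{transport}, the density of any solution is the only minimizer of $\F$ on $\mathcal D$. This proves uniqueness.

Next let $0\not\equiv\psi\in C([0,\pi])$ satisfy $\int\mu\psi=0$, and set $\eta(\theta):=\int_0^\theta\mu\psi$ and $L\psi:=\int G\mu\psi\,d\vp$. For $\nu=\mu(1+\ve\psi)$ we have $(S-\theta)/\ve\to-\eta/\mu$ pointwise as $\ve\to0$. Expanding $\F$ to second order and using Fatou's lemma in Proposition \ref{transport}, we get
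\begin{equation}\label{gap}
\int\mu\psi\,(\psi-L\psi)\ge\int\frac{\eta^2}\mu>0.
\end{equation}
The linearized equation is $\phi=L\psi$ with $\psi=\phi-\rho^{-1}\int\mu\phi$. For such $\psi$ the left-hand side of \eqref{gap} vanishes, so $\psi=0$ and $\phi=0$. Since $L$ is compact, smoothness in $\rho$ follows from the implicit function theorem. \hfill$\square$

\medskip

\noindent\emph{Proof of Corollary \ref{gelfand}.}
The solutions are the functions $u_\rho$ with $\lambda=\lambda(\rho):=\rho/\int_Be^{u_\rho}dx$. Clearly $\lambda(\rho)\to0$ as $\rho\to0$. The same holds as $\rho\to2\pi$ by Fatou's lemma, because $e^{2\pi G(x,0)}\ge x^{-2}$. It remains to show that $\lambda''<0$ at every critical point of $\lambda$.

At such a point $\phi:=\partial_\rho u_\rho$ satisfies $\phi=L\phi$ and $\int\mu\phi=1$. By \eqref{gap}, the compact self-adjoint operator $L$ on $L^2(\mu\,d\theta)$ has at most one eigenvalue in $[1,\infty)$. So $1$ is its largest eigenvalue, and $\phi>0$ because $G>0$. Differentiating again gives $\partial^2_\rho u_\rho=L(\partial_\rho^2u_\rho+\phi^2+\lambda''/\lambda)$. Testing with $\mu\phi$ we find $\lambda''=-\lambda\int\mu\phi^3<0$. \hfill$\square$

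\section{Proof of Theorem \ref{trm2}}

We return to the notation of Section \ref{prel}. It suffices to argue along subsequences. By Proposition \ref{poho} the numbers $\beta_j,\lambda_j$ and the functions $\mu_j,w_j$ are uniformly bounded. So we may assume that $\beta_j\to\beta$, and that $m_j\to m$ and $u_j\to u$ locally uniformly on $(-\infty,0]$. Let $\alpha:=m(-\infty)$. Since $g_j=Km_j\to Km\ge\alpha$, we have
\begin{equation}\label{lower}
u\ge\alpha G_0\ge\alpha|t|-C.
\end{equation}

\step1 We have $\alpha\ge n$.

This is the argument of Brezis--Merle \cite{BM}. If $\alpha<n$, there are $\delta>0$ and $t_1$ such that $m_j\le n-\delta$ on $(-\infty,t_1]$ for large $j$. From $u_j(t)\le\int_t^0g_j\le\int_t^0m_j$ we get $u_j\le(n-\delta)|t|+C$. Hence $\mu_j\le Ce^{\delta t}$ and $m_j\le Ce^{\delta t}$. The same inequality now shows that $u_j$ is bounded, a contradiction.

\step2 We have $\beta=2n$ and $u=2nG_0$.

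By Step 1, \eqref{lower} and Fatou's lemma, $\int e^{nt+u_j}\to\infty$, so $\lambda_j\to0$. Then $\mu_j\to0$ locally uniformly. It follows that $m\equiv\beta$, $\ell_j\to\beta$ and $u=\beta G_0$. Identity \eqref{P} gives $n\beta=\beta^2/2$, and $\beta\ge n$ by Step 1.

\step3 We have $\beta_j>2n$ for large $j$.

If $\beta_j\le2n$, then \eqref{P} and the inequality $1-M_0\ge\frac12e^{2t}$ give
$$\lambda_j\ge\frac{\beta_j^2-\ell_j^2}2\ge\frac{\beta_j}2\int(1-M_0)\mu_j\ge\frac{\beta_j\lambda_j}4\int e^{(n+2)t+u_j}.$$
The last integral tends to $\infty$ by Fatou's lemma, since $u\ge2n|t|-C$ and $n\ge3$. So this can happen only for finitely many $j$. \hfill$\square$

\section{Proof of Theorem \ref{trm3}}

In the next three lemmas $(\beta,g)$ is a solution, and $p,\psi,\eta$ are associated by \eqref{assoc} to an eigenfunction $\gamma$ of $A$. The function $X:=\eta/\mu$ belongs to $C([-\infty,0])\cap C^2(J)$, and
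$$X(-\infty)=\frac{\psi(-\infty)}n,\qquad X(0)=0,\qquad X'(0)=\psi(0).$$

\begin{lemma}\label{stable}
If $\beta\le2n$, the solution is stable.
\end{lemma}

\begin{proof}
Let $\gamma$ be principal, so that $p>0$, $\K\eta=\sigma p$ and $\psi>\psi(0)=:-c$ in $J$, with $c>0$. By \eqref{LP} with $f=p$,
$$(1-\sigma)\int\mu p=\lambda c-\ell K\eta(0).$$
Since $\int\mu\psi=0$, we have $K\eta(0)=\int M_0\mu\psi=-\int(1-M_0)\mu\psi<c(\beta-\ell)$. On the other hand \eqref{P} gives $\lambda\ge\frac12(\beta^2-\ell^2)>\ell(\beta-\ell)$. Hence $\sigma<1$.
\end{proof}

The next lemma determines the direction in which a curve of solutions turns when it loses stability.

\begin{lemma}\label{cubic}
If $\sigma=1$ and $\gamma$ is principal, then $\int\mu\psi^3>0$.
\end{lemma}

\begin{proof}
Here $K\eta=\gamma$ and $\K\eta=p>0$. We have
\begin{equation}\label{known}
\int\mu\psi^3=2\int\psi p\,\eta,\qquad \int\psi p\,\mu=\int\eta'K^*\gamma=\int\gamma'\gamma=\frac{\gamma(0)^2}2>0.
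\end{equation}
We must deduce the sign of $\int\psi p\eta$ from that of $\int\psi p\mu$.

\step1 The case $n\ge4$.

A kernel $P\ge0$ is totally positive of order two if $P(t,s)P(t',s')\ge P(t,s')P(t',s)$ whenever $t<t'$ and $s<s'$, see \cite{Kar}. If $b>0$ and $F$ is bounded and non-increasing, then $P(Fb)/Pb$ is also non-increasing. Indeed, $P(Fb)(t)Pb(t')-P(Fb)(t')Pb(t)$ equals
$$\iint_{s<s'}(F(s)-F(s'))\,b(s)b(s')\big[P(t,s)P(t',s')-P(t,s')P(t',s)\big]\ge0.$$
The kernel $H$ has this property. So do the kernels of $K$ and $K^*$, because $k$ is log-concave for $n\ge4$.

Define $f_0:=\psi p$, $N_j:=Hf_j$ and $f_{j+1}:=\K N_j$. By induction $f_j/p$ and $N_j/\eta$ are bounded and non-increasing. Let $c_j:=N_j'(0)/\eta'(0)$ be the limit of $N_j/\eta$ at $0$, so that $N_j\ge c_j\eta$. Identity \eqref{LP} with $f=f_j-c_jp$ gives
$$\int\mu\,(f_j-f_{j+1})=-\ell\,K(N_j-c_j\eta)(0)\le0.$$
Since $1$ is a simple and dominant eigenvalue of $A$, we conclude that
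$$0<\int\mu f_0\le\int\mu f_{j+1}=\langle g',A^jKN_0\rangle\longrightarrow\frac{\langle g',\gamma\rangle\langle KN_0,\gamma\rangle}{\langle\gamma,\gamma\rangle}.$$
Here $\langle g',\gamma\rangle>0$ and $\langle KN_0,\gamma\rangle=\langle Hf_0,p\rangle=\int\psi p\eta$, and the claim follows.

\step2 The case $n=3$.

We show that $X$ is non-increasing. This suffices: if $t_0$ is the zero of $\psi$, then $\int\psi p\eta\ge X(t_0)\int\psi p\mu>0$.

First, $\K(t,s)/k_0(t)$ is non-decreasing in $t$ for $t<s$, because
$$\frac{k(\tau-t)}{k_0(t)}=e^{-\tau}\Big(\frac{1-e^{2t}}{e^{2\tau}-e^{2t}}\Big)^{\frac12}\quad\text{for }t<\tau<0.$$
It is non-increasing in $t$ for $t>s$, because there $\K(t,s)=\int_0^{-t}k(z)k(z+t-s)\,dz$ and $k$ is decreasing. Next, let $\mathcal LN:=-(N'/\mu)'-\K N$, so that $\mathcal L\eta=0$. If $Y$ is bounded, continuous and $C^2$ near $t$, then by \eqref{basic}
\begin{equation}\label{LY}
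\mathcal L(\mu Y)(t)=-Y''-(n-w)Y'+\int\K(t,s)\mu(s)\big(Y(t)-Y(s)\big)\,ds-\ell k_0Y.
\end{equation}

Let $Y(t):=\max_{[t,0]}X$ and $N:=\mu(Y-X)\ge0$. Since $X'(0)<0$, $N$ vanishes near $0$. On a component $(t_1,t_2)$ of $\{N>0\}$ we have $Y\equiv X(t_2)$, and $t_2$ is a local maximum of $X$. Applying \eqref{LY} to $X$ at $t_2$, and using $X\le Y$, we get
$$\int\frac{\K(t,s)}{k_0(t)}\,\mu(s)\big(X(t_2)-Y(s)\big)\,ds\le\ell X(t_2)\quad\text{at }t=t_2.$$
The bracket is non-negative for $s>t_2$, zero on $(t_1,t_2)$ and non-positive for $s<t_1$. So the left-hand side is non-decreasing in $t\in(t_1,t_2]$, and the inequality holds on this whole interval. By \eqref{LY} this means $\mathcal LN=\mathcal L(\mu Y)\le0$ there.

Thus on each component $H\K N-N$ is a concave function of the variable $m$, non-negative at the endpoints. Hence $N\le H\K N$ on $J$. If $N\not\equiv0$, the inequality is strict near $0$, and
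$$\langle p,N\rangle<\langle p,H\K N\rangle=\langle\K\eta,N\rangle=\langle p,N\rangle,$$
which is absurd. So $X=Y$ is non-increasing.
\end{proof}

\begin{lemma}\label{nondeg}
Let $n\in\{3,4\}$. If $1$ is an eigenvalue of $A$, then $\sigma=1$.
\end{lemma}

\begin{proof}
Suppose that $A\gamma=\gamma\not\equiv0$ and $\sigma\ne1$. Then $\gamma$ is orthogonal to the principal eigenfunction, so $\gamma=K\eta$ changes sign, and so does $\eta$. We can therefore normalize $\gamma$ so that $\psi(0)\ge0$ and $\max X=1$. Let the maximum be attained at $t_1\in[-\infty,0)$, and set
$$q:=1-e^{2t_1},\qquad M_1:=M_0(t_1)=q^{a-1},\qquad \delta:=(a-1)(1-q)\in[0,1),$$
$$\xi:=\frac{M_0}{M_1}\in(0,1)\ \text{ on }(t_1,0),\qquad \theta:=\frac1\ell\int_{t_1}^0\mu M_0\in(0,1].$$

\step1 We prove
\begin{equation}\label{lam}
\lambda\le n\int_{t_1}^0\mu\,(1-\xi).
\end{equation}

Let $\zeta:=\mu-\eta\ge0$ and $V:=\zeta'/\mu=n-w-\psi$. Then $\zeta(t_1)=V(t_1)=0$, $\zeta(0)=\lambda$ and $V(0)\le n$. By \eqref{basic} we have $V'=\ell k_0-\K\zeta$, hence
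\begin{equation}\label{V}
V(0)-V(t)=\ell M_0(t)-\int M(\tau-t)K\zeta(\tau)\,d\tau.
\end{equation}
For $\tau<0$ the ratio $M(\tau-t)/M_0(t)$ is non-increasing in $t$, so $(V(0)-V)/M_0$ is non-decreasing. Comparing with its value at $t_1$ gives
\begin{equation}\label{Vb}
V\le V(0)(1-\xi)\le n(1-\xi)\quad\text{on }(t_1,0).
\end{equation}
Since $\lambda=\int_{t_1}^0\mu V$, this proves \eqref{lam}.

\step2 On $(t_1,0)$ we have
\begin{equation}\label{elem}
n(1-\xi)\frac{G_0}{M_0}<\frac1{1+\delta}-\frac12.
\end{equation}

With $v:=1-e^{2t}$ one finds $G_0/M_0=\frac12\sum_{j\ge0}v^{j+1}/(a+j)$. If $n=3$, then $v=q\xi^2$ and $G_0/M_0<v/(3(1-v))$. So the left-hand side of \eqref{elem} is less than
$$\frac{q\xi^2(1-\xi)}{1-q\xi^2}\le\frac q2\le\frac{1+q}{2(3-q)}=\frac1{1+\delta}-\frac12.$$
If $n=4$, then $v=q\xi$, and comparing Taylor coefficients gives $G_0/M_0\le\frac v4(1-v)^{-2/3}$. The right-hand side of \eqref{elem} is $q/(2(2-q))$, so it suffices to check
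$$(1-q\xi)^{\frac23}-2(2-q)\xi(1-\xi)>0.$$
This expression is concave in $q$ and non-negative at $q=0$. It is positive at $q=1$ because $8\xi^3(1-\xi)<1$.

\step3 We prove
\begin{equation}\label{upper}
\frac n{\ell M_1}>\frac{1-\theta}{1+\delta}+\frac\theta2\ge\frac12.
\end{equation}

Write $\zeta=\zeta_1+\zeta_2$, the parts of $\zeta$ to the left and to the right of $t_1$. By \eqref{V} at $t_1$,
$$\ell M_1-n\le I_1+I_2,\qquad I_i:=\int M(\tau-t_1)K\zeta_i(\tau)\,d\tau.$$
By \eqref{Vb} and \eqref{elem},
$$I_2\le M_1\int\zeta_2M_0=M_1\int_{t_1}^0\mu VG_0<\theta\ell M_1\Big(\frac1{1+\delta}-\frac12\Big).$$
If $t_1=-\infty$, then $I_1=\delta=0$. Otherwise $t_1$ is an interior minimum of $\zeta$. So $V'(t_1)\ge0$, that is, $\K\zeta(t_1)\le\ell k_0(t_1)=2\ell\delta M_1/q$. For $n\le4$ the function $e^{2z}K\zeta_1(t_1+z)$ is non-increasing in $z>0$, while $M/k$ is increasing. Chebyshev's integral inequality for the measure $k(z)e^{-2z}dz$ on $(0,|t_1|)$ gives
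$$I_1\le\K\zeta_1(t_1)\,\frac{\int_0^{|t_1|}Me^{-2z}dz}{\int_0^{|t_1|}ke^{-2z}dz}=\K\zeta_1(t_1)\,\frac q{2(1+\delta)}\le\ell M_1\frac\delta{1+\delta}.$$
The bounds on $I_1$ and $I_2$ yield \eqref{upper}.

\step4 We have $q<\frac23$.

From \eqref{P} and \eqref{lam},
$$\frac{\ell^2}2\ge n\,m(t_1)+\frac{n\theta\ell}{M_1}\ge n\ell\Big(1-\theta+\frac\theta{M_1}\Big).$$
By the convexity of $1/z$, this implies
$$\frac n{\ell M_1}\le\frac1{2((1-\theta)M_1+\theta)}\le\frac{1-\theta}{2M_1}+\frac\theta2.$$
Together with \eqref{upper} we obtain $2M_1<1+\delta$. This fails if $q\ge\frac23$, since then $M_1\ge\frac23$ and $\delta\le\frac13$.

\step5 We contradict \eqref{lam}.

By \eqref{basic} and \eqref{upper}, $w\le\ell M_1\xi<2n\xi$ on $(t_1,0)$. Since $\xi'=-k_0/M_1$,
$$\lambda=\int_{t_1}^0\big(\mu(1-\xi^2)\big)'>\int_{t_1}^0\mu\,\big[n(1-\xi)+D\big],\qquad D:=\frac{2\xi k_0}{M_1}-n\xi(1-\xi)(1+2\xi).$$
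If $n=4$, Step 4 gives $k_0/M_1=2/q-2\xi\ge3-2\xi$, so $D\ge2\xi(1-2\xi)^2\ge0$. If $n=3$, it gives $\xi k_0/M_1=1/q-\xi^2\ge\frac32-\xi^2$, so
$$D\ge3-3\xi-5\xi^2+6\xi^3=(6\xi+4)\big(\xi-\tfrac34\big)^2+\tfrac38(2-\xi)>0.$$
In both cases \eqref{lam} is violated.
\end{proof}

\noindent\emph{Proof of Theorem \ref{trm3} (completed).}

\step1 We describe the solutions near a solution $(\beta_0,g_0)$ with $\sigma=1$.

The kernel of $I-A$ is spanned by the principal eigenfunction $\gamma$. The range is $\gamma^\perp$, which does not contain $T(g_0)$. By the implicit function theorem, as in \cite{CR}, the nearby solutions form a smooth curve $(\beta(\ve),g(\ve))$ through $(\beta_0,g_0)$ with $\dot\beta(0)=0$ and $\dot g(0)=\gamma$. Differentiating \eqref{fix} twice and pairing with $\gamma$ gives
$$\ddot\beta(0)\langle T(g_0),\gamma\rangle=-\beta_0\langle T''(g_0)(\gamma,\gamma),\gamma\rangle=-\int\mu\psi^3<0$$
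by Lemma \ref{cubic}. So there is no nearby solution with $\beta>\beta_0$, and there are exactly two for $\beta$ slightly below $\beta_0$.

Differentiating \eqref{fix} once and pairing with the principal eigenfunction $\gamma_\ve$ at $g(\ve)$ gives $(1-\sigma)\langle\dot g,\gamma_\ve\rangle=\dot\beta\langle T(g),\gamma_\ve\rangle$. Hence $g(\ve)$ is stable for small $\ve<0$ and unstable for small $\ve>0$.

\step2 Every semistable solution $(\beta_0,g_0)$ is the endpoint of a continuous increasing curve of solutions, defined on $[0,\beta_0]$, starting at $0$ and stable for $\beta<\beta_0$. For each $\beta$ there is at most one semistable solution.

By the implicit function theorem or by Step 1, $g_0$ continues to a smooth curve of stable solutions on a maximal interval $(\beta_1,\beta_0)$, with $\beta_1\ge0$. Along it $dg/d\beta=\sum_{j\ge0}A^jT(g)\gg0$. By monotonicity and compactness the curve has a limit as $\beta\downarrow\beta_1$. If $\beta_1>0$, the limit is a semistable solution. Then $\sigma<1$ contradicts maximality, and $\sigma=1$ contradicts Step 1. So $\beta_1=0$ and the limit is $0$.

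Two such curves agree near $\beta=0$ by the implicit function theorem. By non-degeneracy and continuity they then agree on $[0,\beta_0]$.

\step3 Suppose that $\underline g\le\overline g$, that $\underline g\ll\beta T(\underline g)$ and that $\beta T(\overline g)\le\overline g$. Then there is a semistable solution $g\gg\underline g$ which lies below every supersolution above $\underline g$.

By \eqref{mono} and compactness, the iterates of $\beta T$ starting from $\underline g$ increase to a solution $g\gg\underline g$ with the stated minimality. If $g$ were unstable, with principal eigenfunction $\gamma$, then $g-\ve\gamma$ would be a supersolution above $\underline g$ for small $\ve>0$. This is impossible.

\step4 We prove \emph{(i)} and \emph{(iii)}.

Let $\beta^*$ be the supremum of the values $\beta$ for which a solution exists. It is positive by the implicit function theorem and finite by Proposition \ref{poho}. Set $\rho_n^*:=\Lambda_n\beta^*/(2n)$, so that \emph{(iii)} holds.

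A solution is a supersolution for every smaller $\beta$. So Step 3 with $\underline g=0$ gives, for each $\beta<\beta^*$, a smallest solution $g_\beta$, and it is semistable. By Step 2 it is stable and increasing in $\beta$. It stays bounded as $\beta\uparrow\beta^*$, since otherwise Theorem \ref{trm2} would give both $\beta^*=2n$ and $\beta>2n$. Its limit $g^*$ is a semistable solution for $\beta^*$, and it is the smallest one by Steps 2 and 3. The maximality of $\beta^*$ forces $\sigma=1$ at $g^*$. Lemma \ref{stable} then gives $\beta^*>2n$. For $\beta\le2n$, uniqueness follows from Lemma \ref{stable} and Step 2.

Suppose that $\tilde g\ne g^*$ is another solution for $\beta^*$. Then $\tilde g\gg g^*$ by \eqref{mono}. Consider the curve of Step 1 through $g^*$. For small $\ve>0$ the solution $g(\ve)$ is unstable and $g(\ve)\ll\tilde g$. For small $\ve'>0$ we may apply Step 3 with $\beta=\beta(\ve)$, $\underline g=g(\ve)+\ve'\gamma_\ve$ and $\overline g=\tilde g$. This gives a semistable solution strictly above $g(\ve)\ge g_{\beta(\ve)}$, contradicting Step 2.

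\step5 We prove \emph{(ii)} and the last statement.

Let $\beta\in(2n,\beta^*)$. By Theorem \ref{trm2}, the solutions with parameter in $[\beta,\beta^*+1]$ form a compact set, and there is none for $\beta^*+1$. So the Leray--Schauder degree of $I-\beta T$ on a large ball is $0$. The non-degenerate solution $g_\beta$ has non-zero index, hence there is a second solution. As $\beta\uparrow\beta^*$ all solutions converge to $g^*$. By Step 1 there are then exactly two.

If $n\in\{3,4\}$, every solution with $\beta\in(2n,\beta^*)$ is non-degenerate. Indeed $g_\beta$ is stable, and all other solutions are unstable by Step 2, so Lemma \ref{nondeg} applies. By compactness the number of solutions is locally constant on $(2n,\beta^*)$, hence equal to $2$.

Finally, $u_{g_\beta}$ is the pointwise smallest solution of \eqref{eq0}. A bounded sequence of other solutions with $\beta\downarrow2n$ would converge to $g_{2n}$ by \emph{(i)}. This is impossible, because $g_{2n}$ is non-degenerate. \hfill$\square$

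\section{Appendix}

We prove Lemma \ref{radial}. For even $n$ it is contained in \cite{BGW}. To treat all $n$ at once we use hyperbolic moving planes, in the spirit of \cite{KP}, in integral form.

Let $d$ and $dV$ be the distance and the volume of the Poincar\'e metric on $B$. Since $r(x,y)=\sinh^{-2}(d(x,y)/2)$, $G$ is a strictly decreasing function of $d$. Moreover $dy=\omega(y)\,dV$, where $\omega(y)=2^{-n}(1-|y|^2)^n$ is a strictly decreasing function of $d(0,y)$.

Fix a ray from the origin. For $\tau\ge0$ consider the totally geodesic hypersurface orthogonal to the ray at hyperbolic distance $\tau$ from $0$. Let $\Sigma_\tau$ be the open half-space beyond it, and let $x\mapsto x^\tau$ be the reflection across it. For $x,y\in\Sigma_\tau$ we have $G(x,y)>G(x,y^\tau)$ and $\omega(y)\le\omega(y^\tau)$, the latter strictly if $\tau>0$. By \eqref{rep}, the function $D_\tau(x):=u(x)-u(x^\tau)$ on $\Sigma_\tau$ satisfies, with a constant $c>0$,
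\begin{equation}\label{mp}
D_\tau(x)=c\int_{\Sigma_\tau}\big(G(x,y)-G(x,y^\tau)\big)\big(\omega(y)e^{u(y)}-\omega(y^\tau)e^{u(y^\tau)}\big)\,dV(y).
\end{equation}
Hence $D_\tau(x)\le C\int_{\Sigma_\tau}G(x,y)D_\tau^+(y)\,dy$. Since $G(x,\cdot)$ is bounded in $L^2(B)$ uniformly in $x$, there is $\ve>0$ such that $D_\tau\le0$ whenever $\{D_\tau>0\}$ has Lebesgue measure less than $\ve$. This is the case for large $\tau$.

If $D_{\tau_0}\le0$ for some $\tau_0>0$, then \eqref{mp} gives $D_{\tau_0}<0$ in $\Sigma_{\tau_0}$. By dominated convergence the measure of $\{D_\tau>0\}$ tends to $0$ as $\tau\to\tau_0$. So the set of $\tau>0$ with $D_\tau\le0$ is non-empty, open and closed in $(0,\infty)$. Letting $\tau\to0$ gives $D_0\le0$. For $\tau=0$ the reflection is Euclidean, and the ray was arbitrary, so $u$ is radial. \hfill$\square$

\end{document}
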